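\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathcal R}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\GL}{\operatorname{GL}}

\title{Hopf algebras from representations of parabolic towers of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
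We characterise the towers of finite groups whose representations form a Hopf algebra under parabolic induction and ordinary restriction, extending a theorem of Crisp and Hill on wreath products. When this Hopf algebra is commutative and cocommutative we determine it over the integers. In particular, the three Hopf algebras that Crisp and Hill attach to a family of wreath products are isomorphic. For ordinary induction we prove a conjecture of Gaetz: only the classical wreath products occur.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the exact range of validity of a construction of Crisp and Hill, and we identify the Hopf algebras that it produces. Their theorem \cite[Theorem 3.2]{CH}, which extends one of Zelevinsky \cite[7.2]{Zel}, concerns the groups $G_n=S_n\ltimes\Fun(Y_n,H)$, where $H$ is a finite group and the $S_n$-sets $Y_n$ form a \emph{Young set}. In characteristic zero, parabolic induction defines a multiplication on the sum $\R=\bigoplus_n R(G_n)$ of the Grothendieck groups of representations. The theorem says that ordinary restriction makes $\R$ a commutative and cocommutative Hopf algebra $\R^\Delta$, and that parabolic restriction makes it a positive self-adjoint Hopf (PSH) algebra $\R^\delta$. The dual of $\R^\Delta$ is a third Hopf algebra. Two examples will show what this leaves open.

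First let $Y_n$ be the set of two-element subsets of $\{1,\dots,n\}$, and let $H=S_2$. A basis of $\R$ is given by the irreducible representations of the automorphism groups of graphs. Let $x$, $\gamma$, and $\tau$ be the trivial representations attached to a vertex, an edge, and two isolated vertices. Then $\gamma$ is primitive for $\delta$, whereas
\[
\Delta\gamma=\gamma\otimes1+x\otimes x+1\otimes\gamma .
\]
However, $\gamma-\tau$ is primitive for $\Delta$, which suggests that the two Hopf algebras differ only by a change of basis. Over $\Q$ this follows from the Milnor--Moore theorem. Over $\Z$ there is no such general principle. The Hopf algebra $\Sym$ of symmetric functions and the polynomial ring on primitive generators of degrees $1,2,3,\ldots$ are isomorphic as rings, and as Hopf algebras over $\Q$, but not as Hopf algebras over $\Z$.

Next let $G_n$ be the quotient of the braid group on $n$ strands by the subgroup generated by the squares of pure braids. Juxtaposition of braids gives restriction functors, and deletion of strands gives parabolic induction functors. These groups are not of the form considered in \cite{CH}, since $G_2$ is cyclic of order $4$. Nevertheless we shall see that they yield Hopf algebras in the same way.

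To cover such examples we work with arbitrary \emph{parabolic towers}: sequences of finite groups with subgroups $(G_k\times G_l)\ltimes U_{k,l}\subseteq G_{k+l}$, subject only to the associativity conditions that allow induction and restriction in stages. No relation to the symmetric groups is assumed. Our results are the following.
\begin{enumerate}[\rm(1)]
\item In characteristic zero, $\R^\Delta$ is a Hopf algebra if and only if the tower is a \emph{Young tower}. This means that the $G_n$ are extensions of the symmetric groups, with the parabolic subgroups lying over the Young subgroups, and that passing to a subset of $\{1,\dots,n\}$ is compatible with the embeddings $G_k\times G_l\to G_{k+l}$. For such a tower, $\R^\delta$ is a PSH algebra if and only if $\R$ is commutative, and this happens exactly when the tower is \emph{symmetric} (Theorem \ref{thm:main}).
\item For a symmetric Young tower, and in any characteristic, $\R^\Delta$ is isomorphic over $\Z$ to a tensor product of copies of $\bigoplus_nR(S_n)$ if and only if it is cocommutative (Theorem \ref{thm:structure}). Thus whenever the conclusions of \cite[Theorem 3.2]{CH} hold, the three Hopf algebras are isomorphic. For Young sets we give an explicit positive, unitriangular isomorphism (Proposition \ref{prop:T}).
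\item With ordinary induction in place of parabolic induction, only the towers $S_n\ltimes H^n$ occur. This follows already from the relation $\res\ind-\ind\res=r$ between consecutive groups (Theorem \ref{thm:Gaetz}), as conjectured by Gaetz \cite{Gaetz}, who proved it for $r=1$ and for prime $r$.
\end{enumerate}

Section \ref{sec:towers} introduces the towers. Section \ref{sec:Hopf} proves the characterisation, and then uses Clifford theory to obtain the structure theorem. Section \ref{sec:examples} treats Young sets, braids, and ordinary induction.

Several earlier results are close to ours. Bergeron, Lam, and Li \cite{BLL} showed that a tower of algebras giving dual Hopf algebras under ordinary induction and restriction has dimensions $r^nn!$, and raised the problem of classification. The compatibility condition defining a Young tower is a version for groups of the Hopf monoid axiom \cite{AM}. Unitriangular changes of basis are known to give self-duality for commutative and cocommutative linearised Hopf monoids \cite{Marberg}, and isomorphisms between Hopf algebras of graphs \cite{CDEV}; Proposition \ref{prop:T} is an equivariant form of that idea. Ravenel and Wilson \cite{RW} classified, one prime at a time, the Hopf algebras that are polynomial and have polynomial dual. Our argument over $\Z$ combines plethysm for wreath products \cite{Mac} with the method of symmetric $2$-cocycles from Lazard's theory of formal groups.

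\section{Parabolic towers and Young towers}\label{sec:towers}

\subsection{Parabolic towers}

We write $[n]=\{1,\dots,n\}$, and $K^c=[n]-K$ for $K\subseteq[n]$. The identity of a group $G_n$ is written $1_n$.

\begin{definition}
A \emph{parabolic tower} consists of
\begin{enumerate}[\rm(1)]
\item finite groups $G_n$ for $n\geq0$, with $G_0$ trivial;
\item injective homomorphisms $G_k\times G_l\to G_{k+l}$, $(g,h)\mapsto g\oplus h$, such that $\oplus$ is associative with unit $1_0$;
\item subgroups $U_{k,l}\subseteq G_{k+l}$ that are normalised by $G_k\oplus G_l$, meet it trivially, and satisfy
\begin{equation}\label{eq:stages}
(U_{a,b}\oplus1_c)\,U_{a+b,c}=(1_a\oplus U_{b,c})\,U_{a,b+c}.
\end{equation}
\end{enumerate}
We put $P_{k,l}=(G_k\oplus G_l)\ltimes U_{k,l}$, and call the quotient map $P_{k,l}\to G_k\times G_l$ the \emph{projection}.
\end{definition}

The groups $\GL_n(\mathbb F_q)$, with their block upper-triangular subgroups, are the standard example.

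For a sequence $\alpha$ of non-negative integers with sum $|\alpha|$, let $G_\alpha=\bigoplus_iG_{\alpha_i}$. Define $U_\alpha$ by $U_{(a)}=1$ and $U_{(a,\beta)}=(1_a\oplus U_\beta)U_{a,|\beta|}$, and put $P_\alpha=G_\alpha\ltimes U_\alpha$. Induction on the length of $\alpha$, using \eqref{eq:stages}, gives $U_{\alpha\beta}=(U_\alpha\oplus U_\beta)U_{|\alpha|,|\beta|}$ for every concatenation $\alpha\beta$. Hence if $\alpha$ is obtained by subdividing the parts of $\beta$, then $P_\alpha$ is the preimage in $P_\beta$ of the corresponding product of parabolic subgroups of $G_\beta$, and the projection $P_\alpha\to G_\alpha$ can be computed in two stages. We refer to this as \emph{transitivity}. Put $B_n=P_{(1,\dots,1)}\subseteq G_n$.

Call the tower \emph{binomial} if $[G_{k+l}:P_{k,l}]=\binom{k+l}{k}$ for all $k$ and $l$.

\begin{lemma}\label{lem:Sn}
In a binomial tower there are surjective homomorphisms $G_n\to S_n$ with kernel $B_n$, under which $P_\alpha$ is the preimage of the Young subgroup $S_\alpha$. These maps are compatible with the projections $P_\alpha\to G_\alpha$.
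\end{lemma}

\begin{proof}
Transitivity gives $[G_n:B_n]=n!$. Let $W_n$ be the normaliser of $B_n$ in $G_n$, modulo $B_n$. The subgroup $P_{(1,\dots,2,\dots,1)}$, with the $2$ in position $i$, contains $B_n$ with index $2$, and so determines an involution $s_i\in W_n$. By transitivity $W_n$ contains $\prod_jW_{\alpha_j}$ for each $\alpha$ with sum $n$, compatibly with these involutions. Thus $s_i$ and $s_j$ are distinct and commute when $|i-j|\geq2$, and each $s_is_{i+1}$ has the same order $d$ as $s_1s_2\in W_3$.

The group $\langle s_1,s_2\rangle\subseteq W_3$ has order $2d$, and this divides $6$. If $d=1$ then $s_1=s_2=s_3$ in $W_4$, which we have excluded. So $d=3$, and the $s_i$ define a homomorphism $S_n\to W_n$. Every nontrivial normal subgroup of $S_n$ contains $s_1$, $s_1s_2$, or $s_1s_3$, so this homomorphism is injective. As $[G_n:B_n]=n!$, we conclude that $B_n$ is normal and $G_n/B_n=W_n\cong S_n$. Finally $P_\alpha/B_n=\prod_jW_{\alpha_j}=S_\alpha$.
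\end{proof}

\subsection{Minors and Young towers}

Fix a binomial tower, so that $G_n$ acts on $[n]$. We write $\sim$ for conjugacy in $G_n$, and $\approx$ for conjugacy by an element of $B_n$.

For each $k$-element subset $K\subseteq[n]$ choose $w_K\in G_n$ that maps $K$ onto $[k]$ and is increasing on $K$ and on $K^c$. If $K$ is stable under $g\in G_n$ then $w_Kgw_K^{-1}\in P_{k,n-k}$, and we denote its projection by
\[
(g|_K,\ g/K)\in G_k\times G_{n-k}.
\]
We regard these \emph{minors} as permuting $K$ and $K^c$, by way of the increasing bijections with $[k]$ and $[n-k]$. They are homomorphisms on the stabiliser of $K$, and they map $B_n$ onto $B_k$ and $B_{n-k}$. Up to $\approx$ they do not depend on $w_K$. Replacing $(g,K)$ by $(vgv^{-1},vK)$ changes them only up to $\sim$. For stable subsets $J\subseteq K$, transitivity gives
\begin{equation}\label{eq:minors}
(g|_K)|_J\approx g|_J,\qquad (g|_K)/J\approx(g/J)|_{K-J},\qquad (g/J)/(K-J)\approx g/K .
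\end{equation}
Indeed, these are the three components of the projection associated to $(J,K-J,K^c)$.

For $K\subseteq[k]$ and $L\subseteq[l]$ we write $K\sqcup L=K\cup(k+L)\subseteq[k+l]$.

\begin{definition}
A \emph{Young tower} is a binomial tower in which
\begin{equation}\label{eq:Young}
(g\oplus h)|_{K\sqcup L}\sim g|_K\oplus h|_L\qquad\text{and}\qquad(g\oplus h)/(K\sqcup L)\sim g/K\oplus h/L
\end{equation}
whenever $K$ is stable under $g\in G_k$ and $L$ is stable under $h\in G_l$. It is \emph{symmetric} if, for all $k$ and $l$, we have $wU_{k,l}w^{-1}=U_{l,k}$ for $w=w_{[k]^c}\in G_{k+l}$.
\end{definition}

Condition \eqref{eq:Young} is not automatic. It fails for the direct products $S_n\times H^n$, with $H\neq1$ and $U_{k,l}=1$.

\begin{lemma}\label{lem:sym}
In a symmetric Young tower, $g/K\sim g|_{K^c}$ for all $g$ and all stable $K$.
\end{lemma}

\begin{proof}
After conjugating we may assume that $K=[k]$. Write $g=(g_1\oplus g_2)u$ with $u\in U_{k,l}$. Symmetry gives $u|_{K^c}=1$, so $g|_{K^c}\sim g_2$ by \eqref{eq:Young}. Also $g/K\approx g_2$.
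\end{proof}

\section{Hopf algebras associated to Young towers}\label{sec:Hopf}

\subsection{Characterisation of the towers}

Fix an algebraically closed field of characteristic $p\geq0$, and let $R(G)$ be the Grothendieck group of finite-dimensional representations of $G$ over it. We identify elements of $R(G)$ with their characters. When $p>0$ these are Brauer characters, and are evaluated only at $p$-regular elements. When $p=0$ every element counts as $p$-regular.

For a parabolic tower put $\R=\bigoplus_nR(G_n)$, and identify $R(G_k)\otimes R(G_l)$ with $R(G_k\times G_l)$. We consider three operations.
\begin{enumerate}[\rm(1)]
\item The product of $x\in R(G_k)$ and $y\in R(G_l)$ is obtained by inflating $x\otimes y$ to $P_{k,l}$ and inducing to $G_{k+l}$.
\item The comultiplication $\Delta$ is the sum of the restrictions to the subgroups $G_k\oplus G_l$.
\item For $p=0$, the comultiplication $\delta$ is the sum of the functors of $U_{k,l}$-invariants. It is adjoint to the multiplication.
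\end{enumerate}
The product is associative and the comultiplications are coassociative. Since $\R$ is graded and connected, $\R^\Delta=(\R,\cdot,\Delta)$ is a Hopf algebra precisely when $\Delta$ is multiplicative, and likewise for $\R^\delta$. A PSH algebra is a connected graded Hopf algebra over $\Z$ with a homogeneous orthonormal basis in which multiplication and comultiplication are positive and mutually adjoint. For $\R^\delta$ we use the basis of irreducible representations.

\begin{theorem}\label{thm:main}
Fix a parabolic tower, and let $p=0$.
\begin{enumerate}[\rm(1)]
\item $\R^\Delta$ is a Hopf algebra if and only if the tower is a Young tower. The `if' statement holds for every $p$.
\item For a Young tower the following are equivalent: {\rm(a)} the tower is symmetric; {\rm(b)} $\R^\delta$ is a PSH algebra; {\rm(c)} $\R^\delta$ is a Hopf algebra; {\rm(d)} $\R$ is commutative.
\end{enumerate}
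\end{theorem}

The tower $\GL_n(\mathbb F_q)$ is not binomial, although its $\R^\delta$ is a PSH algebra \cite{Zel}. We do not classify the towers for which only $\R^\delta$ is a Hopf algebra.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
In a binomial tower the cosets of $P_{k,l}$ correspond to the $k$-element subsets of $[k+l]$. So for $x\in R(G_k)$ and $y\in R(G_l)$,
\begin{equation}\label{eq:product}
(xy)(g)=\sum_{gK=K,\ \#K=k}x(g|_K)\,y(g/K).
\end{equation}
Also $(\Delta x)(g,h)=x(g\oplus h)$. It follows that
\begin{equation}\label{eq:two}
\begin{aligned}
\Delta(xy)(g,h)&=\sum x\big((g\oplus h)|_{K\sqcup L}\big)\,y\big((g\oplus h)/(K\sqcup L)\big),\\
(\Delta x\,\Delta y)(g,h)&=\sum x(g|_K\oplus h|_L)\,y(g/K\oplus h/L),
\end{aligned}
\end{equation}
both sums running over the stable pairs $(K,L)$ with $\#K+\#L=\deg x$. In a Young tower the sums agree term by term.

Conversely, suppose that $p=0$ and that $\Delta$ is multiplicative. Let $t_n$ be the trivial representation of $G_n$, and put $q_{k,l}=[G_{k+l}:P_{k,l}]=\dim t_kt_l$. Comparing dimensions in bidegree $(1,k+l-1)$ of $\Delta(t_kt_l)=\Delta t_k\,\Delta t_l$ gives $q_{k,l}=q_{k-1,l}+q_{k,l-1}$ for $k,l\geq1$. So the tower is binomial, and \eqref{eq:two} applies. Characters span the class functions, so
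\begin{itemize}
\item[($*$)] the pairs of conjugacy classes occurring in the two sums \eqref{eq:two} form the same multiset.
\end{itemize}
We must show that they agree term by term.

\emph{Step 1.} For $b\in B_n$ let $z_j(b)$ be the number of $j$-element sets $M$ with $b|_M=1$. By ($*$) we have $z_j(g\oplus h)=\sum_iz_i(g)z_{j-i}(h)$ for $g\in B_k$ and $h\in B_l$. By \eqref{eq:minors}, $(g\oplus1_l)|_{K\sqcup L}=1$ implies $g|_K=1$. The count therefore gives
\begin{equation}\label{eq:step1}
(g\oplus1_l)|_{K\sqcup L}=1\iff g|_K=1\qquad(g\in B_k).
\end{equation}

\emph{Step 2.} We claim that
\begin{equation}\label{eq:step2}
(1_k\oplus h)|_{[k]\sqcup L}=1\iff h|_L=1\qquad(h\in B_l).
\end{equation}
By iteration it suffices to treat $k=1$. The forward implication follows from \eqref{eq:minors}. Thus if $y_j(h)$ counts the $j$-element sets $L$ with $(1_1\oplus h)|_{[1]\sqcup L}=1$, then $y_j(h)\leq z_j(h)$, and we must prove equality.

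Define an endomorphism of $B_l$ by $\phi_l(h)=(1_1\oplus h)|_{\emptyset\sqcup[l]}$. Sorting the sets counted by $z_j(1_1\oplus h)$ according to whether they contain $1$ gives
\begin{equation}\label{eq:count}
z_j(\phi_lh)+y_{j-1}(h)=z_j(h)+z_{j-1}(h).
\end{equation}
In particular $z_j(\phi_lh)\geq z_j(h)$.

Suppose that $\phi_j$ is injective for some $j\leq l$. For $h'\in B_j$ we have $\phi_l(h'\oplus1_{l-j})|_{[j]}\approx\phi_j(h')$ by \eqref{eq:minors}. Hence $h\mapsto(\phi_lh)|_L$ maps $B_l$ onto $B_j$ when $L=[j]$, and by conjugation the same is true for every $j$-element set $L$. Its kernel then has the same order as the kernel of $h\mapsto h|_L$. So $z_j(\phi_lh)$ and $z_j(h)$ have the same sum over $h\in B_l$, and consequently
\begin{equation}\label{eq:equal}
z_j(\phi_lh)=z_j(h)\qquad\text{for all }h\in B_l.
\end{equation}

We now show by induction that every $\phi_l$ is injective, the case $l=0$ being trivial. Let $h\neq1$ lie in $\ker\phi_l$. Then \eqref{eq:equal} gives $z_{l-1}(h)=l$, and \eqref{eq:count} with $j=l$ gives $y_{l-1}(h)=l-1$. So there is exactly one index $i\in[l]$ for which
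\[
(1_1\oplus h)|_{[1]\sqcup([l]-\{i\})}\neq1 .
\]
For $l=1$ this is absurd. For $l\geq2$, some $G_l$-conjugate $h'$ of $h$ has a different index. Then $hh'\in\ker\phi_l$ has two such indices, a contradiction.

Thus \eqref{eq:equal} holds for all $j\leq l$, and \eqref{eq:count} gives $y_j=z_j$ for $j<l$. The case $L=[l]$ of \eqref{eq:step2} is trivial, so the claim is proved.

\emph{Step 3.} For all $g\in G_k$, $h\in G_l$, and stable $L$ we have
\begin{equation}\label{eq:step3}
(g\oplus h)|_{[k]\sqcup L}\approx g\oplus h|_L .
\end{equation}
To see this, take $w_{[k]\sqcup L}=1_k\oplus w_L$, and write $w_Lhw_L^{-1}=(h|_L\oplus h/L)u$ with $u\in U_{\#L,\,l-\#L}$. By \eqref{eq:step2} the factor $1_k\oplus u$ contributes nothing to the minor.

\emph{Step 4.} We prove \eqref{eq:Young} by induction on $k+l$, beginning with the first relation. If $L\neq[l]$, it follows from \eqref{eq:minors}, \eqref{eq:step3}, and the inductive hypothesis.

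Suppose that $L=[l]$ and $K\neq\emptyset$. After conjugating $g$ we may assume that $K=[a]$, and write $g=(g_1\oplus g_2)u$ with $u\in U_{a,k-a}$. By \eqref{eq:step1} we may discard $u$. Then \eqref{eq:step3} and the inductive hypothesis give
\[
(g\oplus h)|_{K\sqcup L}\approx g_1\oplus\big((g_2\oplus h)|_{\emptyset\sqcup[l]}\big)\sim g_1\oplus h,
\]
as required. So the first relation holds except possibly for $(K,L)=(\emptyset,[l])$.

The opposite tower, with $g\oplus'h=h\oplus g$ and $U'_{k,l}=U_{l,k}$, also has multiplicative $\Delta$, and passing to it exchanges the two kinds of minor. Hence the second relation also holds except possibly for $(K,L)=(\emptyset,[l])$. Cancelling all the other terms in ($*$) proves both relations for this last pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The implication (a)$\Rightarrow$(b) is Corollary \ref{cor:PSH} below. Conditions (b) and (c) are equivalent, since positivity and adjointness always hold. PSH algebras are commutative \cite[1.6]{Zel}, so (b)$\Rightarrow$(d).

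Assume (d). For a $k$-element set $J\subseteq[n]$, let $N_J$ and $N'_J$ be the kernels in $B_n$ of $b\mapsto b|_J$ and $b\mapsto b/J^c$. All of these groups have the same order. Take $x$ regular and $y$ trivial in \eqref{eq:product}. The equality $xy=yx$ then says that each $b\in B_n$ lies in equally many of the $N_J$ and of the $N_J'$. Let $K$ consist of the last $k$ points of $[n]$. Summing over $b\in N'_K$ gives
\begin{equation}\label{eq:moment}
\sum_J\#(N_J\cap N'_K)=\sum_J\#(N'_J\cap N'_K).
\end{equation}
Consider the map $c:B_n\to B_k$, $b\mapsto b/K^c$, whose kernel is $N'_K$. Applying \eqref{eq:Young} to the elements $1_{n-k}\oplus h$ gives the first of the following inclusions, and \eqref{eq:minors} gives the second:
\[
c(N_J)\supseteq\{h\in B_k: h|_{J\cap K}=1\},\qquad c(N'_J)\subseteq\{h\in B_k:h/(K-J)=1\}.
\]
The two right-hand sides have the same order. Therefore $\#(N_J\cap N'_K)\leq\#(N'_J\cap N'_K)$ for every $J$, and \eqref{eq:moment} forces equality. The case $J=K$ gives $N_K=N'_K$. By conjugation this holds for every subset of $[n]$. Hence for $k+l=n$ and $w=w_{[k]^c}$,
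\[
U_{k,l}=N_{[k]}\cap N'_{[k]^c}=N'_{[k]}\cap N_{[k]^c}=w^{-1}U_{l,k}w. \qedhere
\]
\end{proof}

\subsection{Clifford theory and plethysm}

For the rest of Section \ref{sec:Hopf} we fix a symmetric Young tower, and $p$ is arbitrary. By Lemma \ref{lem:sym} and \eqref{eq:product}, the ring $\R$ is commutative and
\begin{equation}\label{eq:iterated}
(x_1\cdots x_s)(g)=\sum x_1(g|_{M_1})\cdots x_s(g|_{M_s}),
\end{equation}
summed over the ordered partitions of $[n]$ into stable sets with $\#M_i=\deg x_i$.

For a set partition $\lambda$ of $[n]$, let $Q_\lambda$ be its stabiliser in $G_n$ (which may permute the blocks), and let
\[
U_\lambda=\{b\in B_n: b|_K=1\text{ for every block }K\text{ of }\lambda\}.
\]
This is a normal subgroup of $Q_\lambda$. If the blocks are consecutive intervals with lengths $\alpha$, then $U_\lambda=U_\alpha$ by \eqref{eq:minors} and Lemma \ref{lem:sym}. We write $\lambda\wedge\mu$ for the coarsest common refinement of $\lambda$ and $\mu$.

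\begin{lemma}\label{lem:wreath}
\begin{enumerate}[\rm(1)]
\item $U_\lambda U_\mu=U_{\lambda\wedge\mu}$.
\item If $\lambda$ has $m_k$ blocks of size $k$, then $Q_\lambda/U_\lambda\cong\prod_kS_{m_k}\ltimes G_k^{m_k}$. On elements stabilising every block, the isomorphism is $g\mapsto(g|_K)_{K\in\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion $\subseteq$ follows from \eqref{eq:minors}. For the converse we may assume that the blocks $K_i$ of $\lambda$ are intervals. Modulo $U_\lambda$, an element of $U_{\lambda\wedge\mu}$ has the form $v=v_1\oplus\dots\oplus v_s$. For each block $M$ of $\mu$, \eqref{eq:Young} gives $v_i|_{M\cap K_i}\sim v|_{M\cap K_i}=1$, and then $v|_M\sim\bigoplus_iv_i|_{M\cap K_i}=1$. So $v\in U_\mu$.

(2) For $g\in Q_\lambda$ and a block $K$ of size $k$, let $g_K\in G_k$ be the first component of the projection of $w_{gK}\,g\,w_K^{-1}\in P_{k,n-k}$. Then $(gg')_K=g_{g'K}\,g'_K$. So the $g_K$, together with the permutation of the blocks, define a homomorphism to the stated group. Its kernel is $U_\lambda$, and it is surjective by comparison of orders.
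\end{proof}

By part (1), each simple $B_n$-module $\pi$ determines a finest partition $\lambda(\pi)$ such that $U_{\lambda(\pi)}$ acts trivially on $\pi$. If $\pi$ is inflated from a module $\bigotimes_{K\in\lambda}\pi_K$ of $B_n/U_\lambda=\prod_KB_{\#K}$, then $\lambda(\pi)$ is the union of the $\lambda(\pi_K)$. A simple $G_n$-module, for $n\geq1$, is called \emph{cuspidal} if $\lambda(\pi)$ has a single block for each of its $B_n$-constituents $\pi$. Equivalently, it has no nonzero $U_{k,l}$-fixed vector for $k,l\geq1$.

Let $\Sy=\bigoplus_mR(S_m)$ be the Hopf algebra of the tower of symmetric groups. For $p=0$ it is $\Sym$. For $p>0$ it is the quotient of $\Sym$ given by restricting characters to $p$-regular classes, because the decomposition map is surjective \cite[Theorem 33]{Serre}. In either case $\Sy$ is generated by the trivial representations $\mathsf h_m$, and $\Sy\otimes\Q$ is the polynomial ring on the primitive power sums $\mathsf p_d$ with $p\nmid d$.

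Let $V$ be a $G_k$-module with $k\geq1$, let $D$ be an $S_m$-module, and let $\lambda$ have $m$ blocks of size $k$. Using Lemma \ref{lem:wreath}(2) we define
\[
D[V]=\ind_{Q_\lambda}^{G_{km}}\big(D\otimes V^{\otimes m}\big).
\]
For $x\in R(G_k)$ and $p\nmid d$ define a class function on $G_{dk}$ by
\[
(\psi^dx)(g)=\sum_Kx(g^d|_K),
\]
summed over the $k$-element sets $K$ such that $K,gK,\dots,g^{d-1}K$ partition $[dk]$.

The character of $D[V]$ at $g$ is a sum over the $g$-stable partitions into $m$ blocks of size $k$. The term for a given partition is the value of $D$ at the permutation of the blocks, times one factor $V(g^d|_K)$ for each cycle of blocks, where $d$ is the length of the cycle and $K$ is one of its blocks. Numbering the blocks in all $m!$ ways and using \eqref{eq:iterated}, we obtain
\begin{equation}\label{eq:plethysm}
D[V]=\frac1{m!}\sum_{\sigma\in S_m\ p\text{-regular}}D(\sigma)\prod_{\text{cycles }c\text{ of }\sigma}\psi^{\#c}V .
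\end{equation}

For each $x\in R(G_k)$ let $\theta_x$ be the ring homomorphism on $\Sy$, with values a priori in class functions, determined by $\mathsf p_d\mapsto\psi^dx$. Then \eqref{eq:plethysm} says that $\theta_V(D)=D[V]$. The series
\[
E_x=\sum_m\theta_x(\mathsf h_m)t^m=\exp\sum_{p\nmid d}\frac{\psi^dx}{d}\,t^d
\]
satisfies $E_{x+y}=E_xE_y$. Writing $x$ as a difference of modules shows that $\theta_x(\Sy)\subseteq\R$.

\begin{proposition}\label{prop:Clifford}
The map
\[
\Theta=\bigotimes_{\rho\ \mathrm{cuspidal}}\theta_\rho:\ \bigotimes_{\rho\ \mathrm{cuspidal}}\Sy\longrightarrow\R
\]
is a ring isomorphism, which carries tensor products of simple modules bijectively to simple modules. It is graded if the degrees in the factor indexed by $\rho$ are multiplied by $\deg\rho$.
\end{proposition}

\begin{proof}
A simple $G_n$-module $V$ is semisimple over $B_n$. Let $V_\lambda$ be the sum of its $B_n$-constituents $\pi$ with $\lambda(\pi)=\lambda$. Then $V=\bigoplus V_\lambda$ and $gV_\lambda=V_{g\lambda}$. Consequently induction gives a bijection onto the simple $G_n$-modules from the following data: one partition $\lambda$ from each $S_n$-orbit, and a simple $Q_\lambda$-module all of whose $B_n$-constituents satisfy $\lambda(\pi)=\lambda$.

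By Lemma \ref{lem:wreath}(2), these $Q_\lambda$-modules are the simple modules of $\prod_kS_{m_k}\ltimes G_k^{m_k}$ whose constituents on $\prod_kG_k^{m_k}$ are tensor products of cuspidal modules. By the classification of simple modules of wreath products \cite[Section 4.3]{JK}, they are obtained, once each, by inducing the modules $\bigotimes_\rho(D_\rho\otimes\rho^{\otimes m_\rho})$ from the subgroups $\prod_\rho S_{m_\rho}\ltimes G_{\deg\rho}^{m_\rho}$. Here each $D_\rho$ is a simple $S_{m_\rho}$-module, and $\sum_{\deg\rho=k}m_\rho=m_k$. The character of the resulting $G_n$-module is computed as in \eqref{eq:plethysm}, with the blocks now labelled by cuspidal modules. By \eqref{eq:iterated} it equals $\prod_\rho D_\rho[\rho]$.
\end{proof}

\begin{corollary}\label{cor:PSH}
If $p=0$ then $\R^\delta$ is a PSH algebra, and $\Theta$ is an isomorphism of PSH algebras $\bigotimes_\rho\Sym\to\R^\delta$.
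\end{corollary}

\begin{proof}
The map $\Theta$ preserves multiplication and orthonormal bases. On both sides the comultiplication is the adjoint of the multiplication.
\end{proof}

\subsection{Structure over the integers}

\begin{theorem}\label{thm:structure}
For a symmetric Young tower, and any $p\geq0$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $g\oplus h\sim h\oplus g$ for all $p$-regular $g$ and $h$;
\item $\R^\Delta$ is cocommutative;
\item $\R^\Delta\cong\bigotimes_{\rho\ \mathrm{cuspidal}}\Sy$ as graded Hopf algebras over $\Z$.
\end{enumerate}
\end{theorem}

Together with Theorem \ref{thm:main} and Corollary \ref{cor:PSH}, this has the following consequence.

\begin{corollary}\label{cor:all}
Let $p=0$. A parabolic tower has $\R^\Delta$ a commutative and cocommutative Hopf algebra if and only if it is a symmetric Young tower in which $g\oplus h\sim h\oplus g$ for all $g$ and $h$. In that case $\R^\delta$ is a PSH algebra, and $\R^\Delta$, its graded dual, and $\R^\delta$ are isomorphic as graded Hopf algebras over $\Z$. \qed
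\end{corollary}

The proof of the theorem uses the next lemma. For $y$ of positive degree we write $\bar\Delta y=\Delta y-y\otimes1-1\otimes y$.

\begin{lemma}\label{lem:cocycle}
Let $A$ be a finite tensor product of regraded copies of $\Sy$. Suppose that $c\in\bigoplus_{0<k<n}A_k\otimes A_{n-k}$ is symmetric, and that $(\bar\Delta\otimes1)c=(1\otimes\bar\Delta)c$. Then $c=\bar\Delta y$ for some $y\in A_n$.
\end{lemma}

\begin{proof}
We first recall why the graded dual $\Sy^*$ is a polynomial ring; for $p>0$ see also \cite{Per}. Under the self-duality of $\Sym$ we have $\Sy^*=\Sym\cap\Q[\mathsf p_d:p\nmid d]$. Define $\mathsf w_d\in\Sym$ by $\prod_d(1-\mathsf w_dt^d)^{-1}=\sum_m\mathsf h_mt^m$. Then $\Sym=\Z[\mathsf w_1,\mathsf w_2,\ldots]$ and $\mathsf p_m=\sum_{d\mid m}d\,\mathsf w_d^{m/d}$. It follows that $\Sy^*=\Z[\mathsf w_d:p\nmid d]$.

Thus $A^*$ is a polynomial ring. We view $c$ as a symmetric bilinear form on its augmentation ideal, satisfying $c(uv,w)=c(u,vw)$. For nonconstant monomials $u$ and $v$, these two properties give $c(u,v)=c(z,uv/z)$ for every variable $z$ dividing $uv$. So $c(u,v)$ depends only on $uv$. Define $y\in A_n=(A_n^*)^*$ by $y(uv)=c(u,v)$, and by $y(z)=0$ for variables $z$. Then $\bar\Delta y=c$.
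\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Characters separate the $p$-regular classes, so (a) and (b) are equivalent. Clearly (c) implies (b). Assume (b). We begin with two observations.

First, if $x\in R(G_k)$ is primitive then $\theta_x$ is a homomorphism of Hopf algebras. Indeed, let $g$ and $h$ have positive degrees. By \eqref{eq:Young}, $(\psi^dx)(g\oplus h)$ is a sum of terms $x(g^d|_K\oplus h^d|_L)$ with $K$ and $L$ nonempty. These terms vanish, so $\psi^dx$ is primitive.

Second, let $A^{(n)}=\bigotimes_{\deg\rho\leq n}\Sy$ and $\R^{(n)}=\Theta(A^{(n)})$. By the proof of Proposition \ref{prop:Clifford}, the subring $\R^{(n)}$ is spanned by the simple modules whose partitions $\lambda(\pi)$ have all blocks of size at most $n$. In particular it contains $R(G_k)$ for $k\leq n$. If $V$ is such a simple module, then the constituents of $D[V]$ on the normal subgroup $B_{km}$ are conjugate to tensor products of constituents of $V$, so $D[V]\in\R^{(n)}$. Since $E_{x+y}=E_xE_y$, we get $\theta_x(\Sy)\subseteq\R^{(n)}$ for every homogeneous $x\in\R^{(n)}$ of positive degree.

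We now construct, by induction on $n$, primitive elements $\tilde\rho\in\rho+\R^{(\deg\rho-1)}$ of the same degree as $\rho$ such that
\[
\tilde\Theta_n=\bigotimes_{\deg\rho\leq n}\theta_{\tilde\rho}:A^{(n)}\to\R^{(n)}
\]
is bijective. By the first observation, $\R^{(n)}$ is then a Hopf subalgebra and $\tilde\Theta_n$ is an isomorphism of Hopf algebras. The case $n=0$ is trivial.

Let $\rho$ be cuspidal of degree $n\geq1$. The element $\bar\Delta\rho$ lies in $\R^{(n-1)}\otimes\R^{(n-1)}$. By cocommutativity and coassociativity it satisfies the hypotheses of Lemma \ref{lem:cocycle}, once we identify $\R^{(n-1)}$ with $A^{(n-1)}$ using $\tilde\Theta_{n-1}$. So $\bar\Delta\rho=\bar\Delta y$ for some $y\in\R^{(n-1)}$ of degree $n$, and $\tilde\rho=\rho-y$ is primitive.

By the second observation, $\tilde\Theta_n$ takes values in $\R^{(n)}$, and the coefficients of $E_y$ lie in $\R^{(n-1)}$. Since $E_\rho=E_{\tilde\rho}E_y$, the image of $\tilde\Theta_n$ contains every $\theta_\rho(\mathsf h_m)$. So $\tilde\Theta_n$ is surjective. In each degree its source and target are free abelian groups of the same finite rank, so it is bijective. Taking the union over $n$ proves (c).
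\end{proof}

\section{Wreath products, graphs, and braids}\label{sec:examples}

\subsection{Young sets}

A Young set \cite{CH} is an endofunctor $Y$ of the category of finite sets and injections such that $Y_\emptyset=\emptyset$ and $Y_K\cap Y_L=Y_{K\cap L}$. Write $Y_n=Y_{[n]}$, and $Y_{k,l}=Y_{[k]}\sqcup Y_{[k]^c}\subseteq Y_{k+l}$. For a finite group $H$ put
\[
G_n=S_n\ltimes\Fun(Y_n,H),\qquad U_{k,l}=\Fun(Y_{k+l}-Y_{k,l},H),
\]
and define $\oplus$ by extending functions by $1$. This is a binomial tower, in which $(w,f)|_K=(w|_K,f|_{Y_K})$ and $g/K=g|_{K^c}$. The intersection property of $Y$ gives \eqref{eq:Young}. The tower is symmetric, and $g\oplus h\sim h\oplus g$.

So Corollary \ref{cor:all} contains \cite[Theorem 3.2]{CH}. Theorem \ref{thm:structure} also determines $\R^\Delta$ in positive characteristic, even when $p$ divides $\#H$.

For $p=0$ the isomorphism can be given by a functor. For $y\in Y_n$ let $e_y$ be the idempotent that averages over the $y$th copy of $H$. For a $G_n$-module $V$ put
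\[
TV=\bigoplus_{A\subseteq Y_n}V_A,\qquad V_A=\prod_{y\in A}(1-e_y)\,V .
\]
Let $w\in S_n$ map $V_A$ to $V_{wA}$ as it does in $V$. Let $f\in\Fun(Y_n,H)$ act on $V_A$ through the function obtained from $f$ by changing its values on $A$ to $1$. This makes $TV$ a $G_n$-module.

\begin{proposition}\label{prop:T}
The functor $T$ induces an isomorphism of Hopf algebras $\R^\Delta\to\R^\delta$. Its matrix in the basis of irreducible representations is unitriangular, with non-negative entries.
\end{proposition}

\begin{proof}
Define $T$ in the same way for $P_{k,l}$, and for $G_k\times G_l$ with $Y_{k,l}$ in place of $Y_n$. It commutes with outer tensor products. It commutes with induction from $P_{k,l}$, since that subgroup contains $\Fun(Y_n,H)$. It commutes with inflation to $P_{k,l}$, since an inflated module has $V_A=0$ unless $A\subseteq Y_{k,l}$. So $T$ is multiplicative.

Put $C=Y_n-Y_{k,l}$. The $U_{k,l}$-invariants in the summand $V_A$ of $TV$ form the space
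\[
\prod_{y\in C-A}e_y\prod_{y\in A}(1-e_y)\,V .
\]
For fixed $A'=A-C$, as $A\cap C$ varies, these spaces form a direct sum decomposition of $V_{A'}$. Summation thus gives an isomorphism $(TV)^{U_{k,l}}\cong T(\res V)$ of $G_k\times G_l$-modules. Hence $\delta T=(T\otimes T)\Delta$.

Finally, order the irreducible representations by the number of copies of $H$ that act nontrivially on a $B_n$-constituent. We have $V_\emptyset=V$, and this number is strictly smaller on the summands $V_A$ with $A\neq\emptyset$.
\end{proof}

\begin{example}
For graphs, let $\gamma$ be a representation of $\Aut\Gamma$. Decomposing under $\Fun(Y_n,S_2)$ gives
\[
T\gamma=\sum_\Lambda\ind_{\Aut\Gamma\cap\Aut\Lambda}^{\Aut\Lambda}\res^{\Aut\Gamma}_{\Aut\Gamma\cap\Aut\Lambda}\gamma,
\]
summed over the $\Aut\Gamma$-orbits of spanning subgraphs $\Lambda$ of $\Gamma$. So the Hopf algebra of representations of graph automorphism groups from \cite[Section 4]{CH} is isomorphic over $\Z$ to a tensor product of copies of $\Sym$. There is one factor for each irreducible representation of the automorphism group of each connected graph.
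\end{example}

\subsection{Further Young towers}

\begin{example}
Fix a finite group $H$. Let $G_n$ be the quotient of the braid group on $n$ strands by the intersection of the kernels of all homomorphisms from the pure braid group to $H$. This group is finite, since the pure braid group is finitely generated. The example in the introduction is $H=S_2$.

Every homomorphism between pure braid groups respects these intersections, so juxtaposition and deletion of strands pass to the quotients. Let $\oplus$ be juxtaposition. Let $P_{k,l}$ be the stabiliser of $[k]$, and let $U_{k,l}$ be the kernel of the map $P_{k,l}\to G_k\times G_l$ that separates the two groups of strands. Both sides of \eqref{eq:stages} equal the kernel of the analogous map for three groups of strands.

Up to $\approx$, the minors $g|_K$ and $g/K$ are obtained by retaining the strands in $K$ and in $K^c$. So this is a symmetric Young tower. Conjugation by the braid that crosses one group of strands over the other gives $g\oplus h\sim h\oplus g$, and Corollary \ref{cor:all} applies. The group $G_2$ is cyclic, of order twice the exponent of $H$. When $\#H$ is even the map $G_2\to S_2$ does not split, so the tower does not come from a Young set.
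\end{example}

\begin{example}
Neither commutativity nor cocommutativity is automatic. Let $p=0$, and let $G_n=S_n\ltimes M_n(A)$, where $M_n(A)$ is the additive group of matrices over a nontrivial finite abelian group $A$. Take $P_{k,l}=(S_k\times S_l)\ltimes M_{k+l}(A)$.

First let the projection extract the two diagonal blocks, and put
\[
X\oplus X'=\begin{pmatrix}X&D\\0&X'\end{pmatrix},\qquad D_{ij}=X_{ii}.
\]
This is a symmetric Young tower. For $0\neq a\in M_1(A)$ the elements $a\oplus0$ and $0\oplus a$ are not conjugate, so $\R^\Delta$ is not cocommutative.

Alternatively, let $\oplus$ be the block-diagonal sum. Let the projection add $\sum_{j>k}X_{ij}$ to $X_{ii}$ for each $i\leq k$, and then extract the diagonal blocks. This is again a Young tower. The group $U_{1,1}=\{X:X_{11}+X_{12}=X_{22}=0\}$ is not normal in $G_2$, so $\R^\Delta$ is a noncommutative Hopf algebra.
\end{example}

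\subsection{Ordinary induction}

Let $p=0$. Suppose that all $U_{k,l}$ are trivial and that $\R^\Delta$ is a Hopf algebra. Then induction and restriction between consecutive groups satisfy $\res\ind-\ind\res=\#G_1$; see \cite[Sections 3--4]{BLL}. The next theorem shows that this relation alone forces Zelevinsky's towers, without any assumption about subgroups $G_k\times G_l$. It proves \cite[Conjecture 1.6]{Gaetz}.

\begin{theorem}\label{thm:Gaetz}
Let $1=G_0\subseteq G_1\subseteq\cdots$ be finite groups, and suppose that $\res\ind-\ind\res$ is multiplication by an integer $r\geq1$ on $\bigoplus_nR(G_n)$. Then for each $n$ the chain $G_0\subseteq\dots\subseteq G_n$ is isomorphic to the standard chain of wreath products $S_m\ltimes G_1^m$, $0\leq m\leq n$.
\end{theorem}

\begin{proof}
Let $f_n$ be the character of the action of $G_n$ on $\Omega_n=G_n/G_{n-1}$, and put $f_0=0$. The hypothesis, applied to the trivial representation, gives
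\[
f_n=r+f_{n-1}\quad\text{on }G_{n-1}.
\]
Hence $\#\Omega_n=rn$ and $\#G_n=r^nn!$. For $n\geq2$ the point stabiliser $G_{n-1}$ has exactly $r+1$ orbits on $\Omega_n$. An element with a fixed point is conjugate into $G_{n-1}$. So, by induction, every nontrivial element of $G_n$ moves a positive multiple of $r$ points. In particular the action is faithful. This settles the case $r=1$, and we assume $r\geq2$.

Call an element \emph{small} if it moves exactly $r$ points, and let $a_n$ be the number of small elements of $G_n$. We have $a_1=r-1$. Counting pairs consisting of a small element and one of its fixed points gives $r(n-1)a_n=rn\,a_{n-1}$. So $a_n=n(r-1)$, and each point is moved by exactly $r-1$ small elements.

Join two points of $\Omega_n$ if some small element moves both. This graph is $G_n$-invariant, and has degree at most $(r-1)^2$. The distance from the base point is constant on the orbits of $G_{n-1}$, so each component has diameter at most $r$. The components therefore form a system of blocks of some size $b$, with $r\leq b\leq C$ for a constant $C$ depending only on $r$. If $b>r$ then
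\[
n!\leq\#G_n\leq(C!)^n\,\lfloor rn/(r+1)\rfloor!\,,
\]
which is false for large $n$. So for large $n$ there are $n$ blocks, each of size $r$. The elements supported in a given block then form a group of order $r$, which acts regularly on that block.

Now let $n$ be a large prime. The group induced by $G_n$ on the set of blocks has order at least $r^nn!/(r!)^n>n(n-1)$. By Burnside's theorem, a transitive group of prime degree $n$ is $2$-transitive or has order at most $n(n-1)$ \cite[Section 3.5]{DM}. So the action on blocks is $2$-transitive. Using the regular subgroups on the blocks, we see that $G_{n-1}$ is transitive on the points outside the block of the base point. As it has $r+1$ orbits, it fixes that block pointwise.

It follows that the normaliser of $G_{n-1}$, modulo $G_{n-1}$, is a group $H$ of order $r$. It acts freely on $\Omega_n$ on the right, commuting with $G_n$. So $G_n\subseteq S_n\ltimes H^n$, and equality holds by comparison of orders. We have thus identified $\Omega_n$ with the natural $G_n$-set $[n]\times H$.

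It remains to descend. Suppose that $\Omega_{m+1}$ is the natural set for $G_{m+1}=S_{m+1}\ltimes H^{m+1}$, where $m\geq1$. Then we may take $G_m=S_m\ltimes H^m$, and $f_m=f_{m+1}-r$ is the character of its natural action. Let $\Sigma_i\subseteq\Omega_m$ be the set of points moved by the $i$th factor $H_i$ of $H^m$. For $i\neq j$, nontrivial elements of $H_i$ and $H_j$ move $r$ points each, and their product moves $2r$ points. So the $\Sigma_i$ are disjoint, and each has size $r$.

The transposition $(i\;j)$ exchanges $\Sigma_i$ and $\Sigma_j$. It moves only $2r$ points, so it fixes all the others. Hence $S_{m-1}\ltimes H^{m-1}$ fixes $\Sigma_m$ pointwise. By comparison of orders it is a point stabiliser, and so it is conjugate to $G_{m-1}$ in $G_m$. Thus $\Omega_m$ is again natural. Descending from arbitrarily large primes proves the theorem, with $H\cong G_1$.
\end{proof}

\begin{thebibliography}{CDEV}

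\bibitem[AM]{AM} M.~Aguiar and S.~Mahajan, \emph{Monoidal functors, species and Hopf algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

\bibitem[BLL]{BLL} N.~Bergeron, T.~Lam, and H.~Li, \emph{Combinatorial Hopf algebras and towers of algebras---dimension, quantization and functorality}, arXiv:0903.1381.

\bibitem[CDEV]{CDEV} D.~Caudillo, J.~Diehl, K.~Ebrahimi-Fard, and E.~Verri, \emph{Signatures of graphs for bicommutative Hopf algebras}, arXiv:2206.08323.

\bibitem[CH]{CH} T.~Crisp and C.~K.~Hill, \emph{Combinatorial Hopf algebras from representations of families of wreath products}, arXiv:2004.04599.

\bibitem[DM]{DM} J.~D.~Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem[Gae]{Gaetz} C.~Gaetz, \emph{Dual graded graphs and Bratteli diagrams of towers of groups}, arXiv:1803.11168.

\bibitem[JK]{JK} G.~James and A.~Kerber, \emph{The representation theory of the symmetric group}, Addison-Wesley, 1981.

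\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[Mar]{Marberg} E.~Marberg, \emph{Strong forms of self-duality for Hopf monoids in species}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem[P\'er]{Per} H.~P\'erennou, \emph{Polynomialit\'e d'anneaux de repr\'esentations modulaires projectives}, arXiv:1710.04472.

\bibitem[RW]{RW} D.~C.~Ravenel and W.~S.~Wilson, \emph{Bipolynomial Hopf algebras}, J. Pure Appl. Algebra 4 (1974).

\bibitem[Ser]{Serre} J.-P.~Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem[Zel]{Zel} A.~V.~Zelevinsky, \emph{Representations of finite classical groups: a Hopf algebra approach}, Lecture Notes in Mathematics 869, Springer, 1981.

\end{thebibliography}

\end{document}
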